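\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[The centralizer of a bounded rank-one transformation]{Return times and the centralizer of a bounded rank-one transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Hill proved that a bounded rank-one transformation has trivial centralizer exactly when it is canonically bounded. We give a short, self-contained proof by comparing return times to the levels of the towers. It uses Birkhoff's theorem, and it needs neither the weak closure theorem nor the recognition of words in a symbolic model. We also include a short proof of their criterion for total ergodicity.
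\end{abstract}
\maketitle

\section{Introduction}

Many of the basic examples in ergodic theory are of rank one (see \cite{Ferenczi}), and it is natural to ask which of their properties can be read from the construction. This paper concerns the centralizer. Its starting point is del Junco's theorem \cite{delJunco} that Chacon's transformation commutes only with its powers.

A rank-one construction is specified by a \emph{cutting parameter} $(q_n)$ and a \emph{spacer parameter} $(a_{n,i})$, where $n\ge0$, $q_n\ge 2$ and $0<i<q_n$. At stage $n$ the tower is cut into $q_n$ columns, and $a_{n,i}$ spacers are placed between columns $i$ and $i+1$. The transformation is \emph{bounded} if both parameters are bounded. Gao and Hill \cite{GHtop} associated canonical parameters with the given ones, and called the transformation \emph{canonically bounded} when these are bounded too. We reprove the following theorem of theirs.

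\begin{theorem}[\cite{GH}]\label{thm:main}
Among bounded rank-one transformations, those with trivial centralizer are precisely the canonically bounded ones.
\end{theorem}

It has an equivalent form that mentions only the given parameters.

\begin{theorem}[\cite{GH}]\label{thm:parameters}
A rank-one transformation with bounded parameters $(q_n)$ and $(a_{n,i})$ has trivial centralizer if and only if the following holds.
\begin{itemize}
\item[$(*)$] There is $K\ge1$ such that, for every $n$, the numbers $a_{m,i}$ with $n\le m<n+K$ and $0<i<q_m$ are not all equal.
\end{itemize}
\end{theorem}

The difficult implication is that $(*)$ makes the centralizer trivial. The proof in \cite{GH} works in the canonical symbolic model. It distinguishes expected from unexpected occurrences of words, propagates good and bad occurrences from one scale to another, and rules out a short bad run after a long good one. The same scheme is used in infinite measure in \cite{GKSXZ}. A second route combines Danilenko's rigidity criterion \cite[Theorem G]{Danilenko} with King's weak closure theorem \cite{King}, which supplies the passage from powers of $T$ to arbitrary commuting maps. In the totally ergodic case one can instead combine the rigidity criterion with Ryzhikov's theorem on self-joinings \cite{Ryzhikov}.

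Our argument is direct and works with the given towers. Suppose that $S$ commutes with $T$, and let $h_n$ be the height of the $n$th tower. We first observe that $S$ preserves most return times to the levels of that tower. By $(*)$ these return times change along every long enough piece of orbit, and they can change only when the orbit starts a new pass through the tower. So the orbits of $x$ and $Sx$ pass through the tower with a time lag $t_n=o(h_n)$. Since the towers are nested, $t_{n+1}-t_n$ is either zero or at least $h_n$ in absolute value. The lag is therefore eventually constant, and $Sx$ lies on the orbit of $x$.

Two ingredients come from earlier work. The use of a fixed tower, taller than every run of spacers, to detect unequal spacers is taken from \cite{GH}, which builds on \cite{delJunco}. The comparison of overlapping blocks followed by different numbers of spacers is familiar from the joining arguments of \cite{dJRS,Ryzhikov,GHdis}. What appears to be new is to seek only approximate alignment, at all large stages of one orbit, and to let the nesting make it exact.

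For completeness we also prove the other main result of \cite{GH}.

\begin{theorem}[\cite{GH}]\label{thm:total}
A rank-one transformation with bounded cutting parameter fails to be totally ergodic if and only if there are $d>1$ and $N$ such that $d$ divides $h_N+a_{n,i}$ whenever $n\ge N$ and $0<i<q_n$.
\end{theorem}

Section 2 contains the definitions and shows that $(*)$ is equivalent to canonical boundedness. Section 3 proves Theorem \ref{thm:parameters}, and hence Theorem \ref{thm:main}; it does not use canonical parameters. Section 4 proves Theorem \ref{thm:total}, and Section 5 comments on the hypotheses.

\section{Preliminaries}

Throughout, $T$ is an invertible measure preserving transformation of a Lebesgue probability space $(X,\mu)$. Given the parameters, put $h_0=1$ and $h_{n+1}=q_nh_n+\sum_{0<i<q_n}a_{n,i}$.

\begin{definition}\label{def:rankone}
$T$ is \emph{rank-one} with parameters $(q_n)$ and $(a_{n,i})$ if there are sets $B_n$ with the following properties.
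\begin{enumerate}
\item The sets $T^jB_n$, $0\le j<h_n$, are disjoint. They are the \emph{levels} of the \emph{stage-$n$ tower}, and $X_n$ denotes their union.
\item $B_n$ is partitioned into sets $B_{n,1},\dots,B_{n,q_n}$ with $B_{n,1}=B_{n+1}$ and $T^{h_n+a_{n,i}}B_{n,i}=B_{n,i+1}$ for $0<i<q_n$.
\item Every measurable set is approximated in measure by unions of stage-$n$ levels as $n\to\infty$.
\end{enumerate}
\end{definition}

Such a $T$ is ergodic and aperiodic. Each stage-$n$ level is a union of stage-$(n+1)$ levels, and two visits of an orbit to a stage-$n$ level are at least $h_n$ apart. After discarding an invariant null set, every point lies in $X_n$ for all large $n$, and two points that share a stage-$n$ level for all large $n$ are equal.

An \emph{$n$-block of $x$} is an interval of integer times $[b,b+h_n)$ with $T^bx\in B_n$. The $n$-blocks of $x$ are disjoint, and for almost every $x$ they continue forever in both directions. The number of times lying between an $n$-block and the next is the \emph{gap} after it. Induction on $m>n$ shows that an $m$-block begins and ends with an $n$-block, and that the gaps between the $n$-blocks inside it take exactly the values $a_{j,i}$ with $n\le j<m$. The top copy of the stage-$n$ tower in the stage-$m$ tower has measure tending to $0$ as $m\to\infty$. So, after discarding another invariant null set, \emph{every} gap between $n$-blocks is one of the $a_{j,i}$ with $j\ge n$.

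For $y\in X_n$, let $r_n(y)$ be the first return time of $y$ to its own stage-$n$ level. If the time $s$ lies in an $n$-block of $x$ with gap $a$ after it, then
\begin{equation}\label{eq:return}
r_n(T^sx)=h_n+a,
\end{equation}
and $s+h_n+a$ lies in the next $n$-block.

We now recall the canonical parameters from \cite{GHtop,GH}. All finite words below are binary words that begin and end with $0$. Write $u\prec w$ if $w=u1^{b_1}u\cdots1^{b_k}u$ with $k\ge1$, and $u\prec_s w$ if moreover $b_1=\dots=b_k$. The parameters determine, and are determined by, the \emph{generating sequence}
\[
v_0=0,\qquad v_{n+1}=v_n1^{a_{n,1}}v_n\cdots1^{a_{n,q_n-1}}v_n .
\]
Let $V$ be the infinite word that extends every $v_n$. It is \emph{built from} $v$ if it has the form $v1^{b_1}v1^{b_2}\cdots$.

\begin{definition}
A word $v$ from which $V$ is built is \emph{canonical} unless $V$ is built from words $u,w$ with $u\prec v\prec w$ and $u\prec_s w$. We call $T$ \emph{canonically bounded} if the canonical words, in order of length, form an infinite generating sequence whose parameters (the \emph{canonical parameters}) are bounded.
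\end{definition}

It is convenient to restate this arithmetically. Write $V=01^{g(1)}01^{g(2)}0\cdots$. A word from which $V$ is built is a prefix of $V$, so we may identify it with its number $d$ of zeros. The numbers that arise form the set
\[
D=\{d\ge1:\ g(i)=g(j)\text{ whenever } i\equiv j\not\equiv0 \pmod d\}.
\]
On $D$, the relation $\prec$ is proper divisibility. Moreover $c\prec_s f$ means that $c\prec f$ and $g$ is constant on the multiples of $c$ that are not multiples of $f$. The word $v_n$ corresponds to $z_n=q_0\cdots q_{n-1}$, and $(*)$ says that for some $K$ there is no $n$ with $z_n\prec_s z_{n+K}$.

The next lemma is due to Gao and Hill \cite{GHtop}. In this notation it follows from the Chinese remainder theorem.

\begin{lemma}\label{lem:comparable}
If $d,e\in D$ and $d$ is canonical, then $d\mid e$ or $e\mid d$.
\end{lemma}

\begin{proof}
Suppose not, and let $c=\gcd(d,e)$ and $f=\operatorname{lcm}(d,e)$. Then $f\in D$, because a number not divisible by $f$ is not divisible by one of $d,e$. If $i\equiv j\pmod c$, $d\nmid i$ and $e\nmid j$, choose $m\ge1$ with $m\equiv i\pmod d$ and $m\equiv j\pmod e$; then $g(i)=g(m)=g(j)$. Taking $i\equiv j\not\equiv0\pmod c$ shows that $c\in D$. Taking $j=c$, or $i=c$, shows that $g$ equals $g(c)$ at each multiple of $c$ that is not a multiple of $f$. Thus $c\prec d\prec f$ and $c\prec_s f$, a contradiction.
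\end{proof}

\begin{proposition}\label{prop:equivalent}
If the parameters are bounded, then $T$ is canonically bounded if and only if $(*)$ holds.
\end{proposition}

\begin{proof}
If $(*)$ fails, then for each $K$ there is $n$ with $z_n\prec_s z_{n+K}$. A canonical $d$ strictly between $z_n$ and $z_{n+K}$ would satisfy $z_n\prec d\prec z_{n+K}$ by Lemma \ref{lem:comparable}, which is impossible. Since $z_{n+K}/z_n\ge2^K$, the canonical numbers cannot form an infinite sequence with bounded ratios.

Suppose that $(*)$ holds and $q_n\le Q$ for all $n$, and put $R=Q^{K+1}$. For $d\in D$ let $\lambda(d)$ be the least multiple of $d$ at which $g$ differs from $g(d)$, or $\infty$ if there is none. We make two observations.

First, \emph{$\lambda(d)<Rd$ for every canonical $d$.} Indeed, the least $z_n\ge d$ is at most $Qd$, and it is a multiple of $d$ by Lemma \ref{lem:comparable}. By $(*)$, $g$ is not constant on the multiples of $z_n$ below $z_{n+K}$, and $z_{n+K}\le Rd$.

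Second, \emph{for any $y$, the least $e\in D$ with $\lambda(e)>y$ is canonical.} Indeed, if $c\prec e\prec f$ and $c\prec_s f$, then $\lambda(c)$ and $\lambda(e)$ both equal the least multiple of $f$ at which $g$ differs from $g(c)=g(e)$. This contradicts the minimality of $e$.

Now let $d$ be canonical and take $y=Rd$. Some $z_m$ lies in $[Rd,QRd]$, and $\lambda(z_m)>z_m$, so $e$ exists and $e\le QRd$. Also $Rd<\lambda(e)<Re$, so $e>d$. Since $1$ is canonical, this and Lemma \ref{lem:comparable} show that the canonical numbers form an infinite divisibility chain with consecutive ratios at most $QR$. These ratios are the canonical cutting parameter. The canonical spacers are values of $g$, so they are bounded as well.
\end{proof}

Two remarks reconcile our definition with the conventions of \cite{GH}. First, canonical parameters are assigned there only to aperiodic $V$. This makes no difference, because $(*)$ fails when $g$ has a period $p$. Indeed, $\gcd(p,z_{n+K})$ divides $z_n$ for large $n$, so each multiple of $z_n$ is congruent modulo $z_{n+K}$ to a positive multiple of $p$, and $z_n\prec_s z_{n+K}$ follows.

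Second, the canonical parameters describe $T$ itself. By Lemma \ref{lem:comparable} the given and the canonical generating sequences are subsequences of a single one, and omitting stages does not change a transformation. So, by Theorem \ref{thm:main}, canonical boundedness does not depend on the bounded parameters chosen, and it is equivalent to having some description by bounded canonical parameters.

\section{Characterizing trivial centralizer}

The \emph{centralizer} $C(T)$ is the group of invertible measure preserving transformations that commute with $T$, modulo null sets. It is \emph{trivial} if it consists of the powers of $T$. By Proposition \ref{prop:equivalent}, Theorems \ref{thm:main} and \ref{thm:parameters} both follow from the next two statements.

\begin{theorem}\label{thm:nontrivial}
If $(*)$ fails, then $C(T)$ is uncountable.
\end{theorem}

\begin{theorem}\label{thm:trivial}
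If the parameters are bounded and $(*)$ holds, then every $S\in C(T)$ is a power of $T$.
\end{theorem}

\subsection{Nontrivial centralizer}
Theorem \ref{thm:nontrivial} is proved by the usual rigidity argument, as in \cite{GH}.

\begin{proof}[Proof of Theorem \ref{thm:nontrivial}]
Given $K$, find $2K$ consecutive stages at which all the $a_{m,i}$ have one value $a$, and keep the last $K$ of them, say $N\le m<N+K$. Then $N\ge K$. The stage-$(N+K)$ tower consists of at least $2^K$ copies of the stage-$N$ tower, with $a$ spacers between neighbors. Put $p_K=h_N+a$. Then $T^{p_K}$ carries each copy except the top one onto the next, so $\mu(T^{p_K}E\setminus E)\le2^{-K}$ for every union $E$ of stage-$N$ levels. Hence $T^{p_K}\to\mathrm{id}$ in the weak topology, while $T^{p_K}\ne\mathrm{id}$. Now $C(T)$ is a closed subgroup of the Polish group $\operatorname{Aut}(X,\mu)$, and we have shown that it is not discrete. By Baire's theorem it is uncountable.
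\end{proof}

\subsection{Return times}
For the rest of this section assume the hypotheses of Theorem \ref{thm:trivial}, and fix $S\in C(T)$. Let $A$ bound the spacer parameter, so that all gaps lie in $[0,A]$ and $h_n\le r_n\le h_n+A$. Let $K$ be as in $(*)$. Since the parameters are bounded, there is a constant $H$ with $h_{n+K}\le Hh_n$ for all $n$.

\begin{lemma}\label{lem:return}
For each $\varepsilon>0$ there is a set $G$ with $\mu(G)>1-\varepsilon$ such that, for all large $n$,
\[
y\in G\ \text{ and }\ T^{r_n(y)}y\in G\quad\Longrightarrow\quad r_n(Sy)=r_n(y).
\]
\end{lemma}

\begin{proof}
Fix $k$ with $h_k>A$ and $\mu(X_k)>1-\varepsilon/2$. For a large $l\ge k$, approximate the sets $S^{-1}L$, where $L$ runs over the stage-$k$ levels, by unions of stage-$l$ levels, with total error less than $\varepsilon/2$. Let $G$ be $S^{-1}X_k$ with these errors removed. Then $G\subseteq X_l$, and points of $G$ in the same stage-$l$ level have images in the same stage-$k$ level.

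Let $n\ge l$, put $r=r_n(y)$ and $r'=r_n(Sy)$, and suppose that $y,T^ry\in G$. Let $L$ be the stage-$k$ level of $Sy$. The points $y$ and $T^ry$ share a stage-$l$ level, so $T^rSy=ST^ry\in L$. Also $T^{r'}Sy\in L$, by the definition of $r'$. Distinct visits to $L$ are at least $h_k$ apart, and $|r-r'|\le A<h_k$. Hence $r=r'$.
\end{proof}

\subsection{Trivial centralizer}
For $x\in X_n$, let $t_n(x)$ be an integer $t$ of least absolute value such that $T^tSx$ lies in the stage-$n$ level of $x$.

\begin{lemma}\label{lem:align}
For almost every $x$, $t_n(x)/h_n\to0$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$, and take $G$ from Lemma \ref{lem:return} with $\varepsilon=\delta/(2H)$. Call a time $s$ \emph{bad} if $T^sx\notin G$. By Birkhoff's theorem for $T$ and $T^{-1}$, for almost every $x$ and all large $n$ there are fewer than $2\varepsilon h_{n+K}\le\delta h_n$ bad times with $|s|<h_{n+K}$. So the $(n+K)$-block $M$ of $x$ that contains $0$ has fewer than $w=\lceil\delta h_n\rceil$ bad times.

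By $(*)$, $M$ contains three consecutive $n$-blocks $I_1,I_2,I_3$ such that the gaps after $I_1$ and $I_2$ differ. Let $b$ be the first time in $I_2$. We claim that
\begin{equation}\label{eq:claim}
\text{some $n$-block of $Sx$ begins within $w+A$ of $b$.}
\end{equation}
Otherwise, since gaps are at most $A$, a single $n$-block $J$ of $Sx$ contains $[b-w-A,\,b+w)$. Then $J$ contains the last $w$ times of $I_1$ and the first $w$ times of $I_2$. Fix $j\in\{1,2\}$. As $s$ runs over $I_j\cap J$, the pairs $\{s,\ s+r_n(T^sx)\}$ are disjoint and lie in $I_j\cup I_{j+1}\subseteq M$. There are at least $w$ of them, so one contains no bad time. For that $s$, Lemma \ref{lem:return} gives $r_n(T^sSx)=r_n(T^sx)$. By \eqref{eq:return}, the gap after $I_j$ equals the gap after $J$. This cannot hold for both $j=1$ and $j=2$, so \eqref{eq:claim} is proved.

The $n$-block of $x$ containing $0$ lies in $M$, so it is at most $H$ blocks away from $I_2$. Let it begin at $b_0$. Starting from the block in \eqref{eq:claim}, move along the $n$-blocks of $Sx$ by the same number of steps, in the same direction. Each step changes the offset between the two starting times by at most $A$. So an $n$-block of $Sx$ begins at $b_0+t$ with $|t|\le w+A+HA$. Both $x$ and $T^tSx$ lie in the level $T^{-b_0}B_n$, whence $|t_n(x)|\le|t|$. Therefore $\limsup_n|t_n(x)|/h_n\le\delta$ almost everywhere. Let $\delta\to0$ along a sequence.
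\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trivial}]
Take $x$ as in Lemma \ref{lem:align}, and write $t_n=t_n(x)$. The stage-$(n+1)$ level of $x$ is contained in its stage-$n$ level, so the orbit of $Sx$ visits the latter at both times $t_n$ and $t_{n+1}$. Hence
\[
t_{n+1}=t_n\qquad\text{or}\qquad|t_{n+1}-t_n|\ge h_n .
\]
Since $h_{n+1}\le Hh_n$, Lemma \ref{lem:align} excludes the second alternative for large $n$. So $t_n$ is eventually equal to some $t$. Then $T^tSx$ and $x$ share a stage-$n$ level for all large $n$, and $T^tSx=x$.

Thus the $T$-invariant sets $\{x:Sx=T^jx\}$, $j\in\Z$, cover almost all of $X$. By ergodicity one of them has full measure.
\end{proof}

\section{Characterizing total ergodicity}

$T$ is \emph{totally ergodic} if $T^k$ is ergodic for all $k\ge1$. An ergodic $T$ fails to be totally ergodic exactly when it has a root of unity other than $1$ as an eigenvalue. Equivalently, for some $d>1$ there is a measurable $f\colon X\to\Z/d\Z$ with $f\circ T=f+1$. Testing such a function on the towers is a standard technique, and we claim no novelty for it; see \cite[Theorem H]{Danilenko} and \cite{FGHSW} for more general criteria.

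\begin{proof}[Proof of Theorem \ref{thm:total}]
Suppose that $d\mid h_N+a_{n,i}$ for all $n\ge N$ and all $i$. By \eqref{eq:return}, the times $s$ with $T^sx\in B_N$ are all congruent modulo $d$. Setting $f(x)=-s \bmod d$ gives $f\circ T=f+1$.

Conversely, let $f\colon X\to\Z/d\Z$ satisfy $f\circ T=f+1$, and let $Q$ bound $(q_n)$. By Definition \ref{def:rankone}(3) there is $N$ such that, for every $n\ge N$, the function $f$ is constant on some stage-$n$ level apart from a proportion less than $1/(2Q)$. Since $f\circ T=f+1$, the same is true on $B_n$. So $f$ takes a single value $c_n$ on more than half of each $B_{n,i}$. The map $T^{h_n+a_{n,i}}$ carries $B_{n,i}$ onto $B_{n,i+1}$, so it sends some point where $f=c_n$ to another such point. Hence $d\mid h_n+a_{n,i}$ for all $n\ge N$ and $0<i<q_n$. Finally,
\[
h_{n+1}-h_n=\sum_{0<i<q_n}(h_n+a_{n,i})\equiv0\pmod d ,
\]
so $h_n\equiv h_N\pmod d$ for $n\ge N$, and $d\mid h_N+a_{n,i}$.
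\end{proof}

\section{Concluding remarks}

Ryzhikov \cite{Ryzhikov} proved that a bounded rank-one transformation that is totally ergodic and not rigid has minimal self-joinings. As observed in \cite{GH}, Theorems \ref{thm:parameters} and \ref{thm:total} turn these hypotheses into conditions on the parameters.

The proof of Theorem \ref{thm:trivial} does not use the invertibility of $S$, so every measure preserving map commuting with such a $T$ is a power of $T$. It does use the uniform bound on the gaps. As in \cite{GH}, we have placed no spacers above the last column. If such spacers are allowed, as in \cite{Danilenko}, the gaps can be unbounded even when the parameters are bounded, and we have not treated that larger class.

\end{document}
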